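# Sharp Bounds and Large $N$ Limits for Multi-Restricted Schur Polynomial Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study free field correlators of restricted Schur polynomials built from any number of matrices. We prove that every multi-point function of these operators and their conjugates, at any $N$ and any positions, is bounded by the half-BPS correlator with the same Young diagrams. Apart from an exception in total degree four, only half-BPS operators saturate the bound. We also obtain two sum rules for the restricted Littlewood-Richardson numbers, and from them a finer bound in terms of hook lengths. For diagrams with $n$ boxes and a bounded number of rows or columns, this bound suppresses extremal correlators by $e^{-n|I|/2}$, where $I$ is an explicit combination of entropies. We determine exactly when this exponent is attained. As an application, we show that bound states of sphere giant gravitons remain weakly coupled however many fields of each species they contain.

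## 1. Introduction

In the AdS/CFT correspondence, giant gravitons are created by operators too heavy for the planar approximation. In the half-BPS sector their correlators are nevertheless under control. Schur polynomials diagonalize the two point function, and an extremal correlator is a Littlewood-Richardson number times an explicit product [1]. This was used in [2] to argue that sphere giants are weakly coupled at high energy.

For several matrices, an orthogonal basis is given by the restricted Schur polynomials [3]. Bhattacharyya, de Mello Koch and Stephanou [4] derived their product rule. For operators containing many fields of both species, they evaluated it when all diagrams are single rows or all are single columns. The normalized three point function is then the half-BPS answer times a factor which is at most one.

Pasukonis and Ramgoolam [5] later expressed the structure constants for all labels as networks of branching coefficients, and derived selection rules. Suzuki [6] gave similar expressions for non-extremal three point functions, and algorithms for the basis were developed in [7, 8]. These exact results involve symmetric group representations of exponentially large dimension. To our knowledge, they have not led to an estimate of the size of a correlator with general labels.

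We prove three results, all in the free $U(N)$ theory and for any number of matrices.

1. Every extremal correlator of restricted Schur polynomials is at most the half-BPS correlator times $\min(w,1/w)^{1/2}$, where $w$ is a ratio of hook products. The three point functions of [4] saturate this bound.
2. The half-BPS bound holds for arbitrary superpositions, and for any number of operators and conjugate operators at separated points. The product rule does not compute such correlators. We also find the cases of equality.
3. For a bounded number of long rows or columns, the first bound gives the true exponential rate precisely when one of two eigenvalue problems has a solution.

Section 2 derives the sum rules and the first result, and section 3 the second. Section 4 gives closed formulas for two rows or columns, and then the third result. Section 5 applies these results to giant gravitons, and section 6 interprets the exponent as a conditional mutual information. Section 7 lists what remains open. The longer arguments are in the appendices.

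## 2. Sum Rules for Restricted Littlewood-Richardson Numbers

For a Young diagram $R$ with $n$ boxes, let $d_R$ be the dimension of the $S_n$ representation and $h_R=n!/d_R$ the product of hook lengths. Let $F_R=\prod_{(i,j)\in R}(N+j-i)$, and let $\mathrm{Dim}_pR$ be the dimension of the $U(p)$ representation. The central projector in $\mathbb C[S_n]$ is $P_R$. We write $\mathrm{tr}_R$ for the trace in the $S_n$ representation and $\mathrm{Tr}$ for the trace on a tensor power. On $(\mathbb C^N)^{\otimes n}$ we have $\mathrm{Tr}(P_Rx)=(F_R/h_R)\,\mathrm{tr}_R(x)$.

Schur polynomials of one matrix multiply as $\chi_{R_1}\cdots\chi_{R_k}=\sum_T g\,\chi_T$, where $g=g(R_1,\dots,R_k;T)$ is the Littlewood-Richardson number. With $\hat\chi_R=\chi_R/\sqrt{F_R}$, the half-BPS extremal correlator is [1]

$$\Gamma_0=\langle\hat\chi_{R_1}\cdots\hat\chi_{R_k}\hat\chi_T^\dagger\rangle=g\sqrt{\frac{F_T}{\prod_aF_{R_a}}}.\tag{2.1}$$

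Diagrams labeling an operator in a correlator always have at most $N$ rows.

### 2.1 Matrix Units

Take $q$ complex matrices $Z_1,\dots,Z_q$ with unit propagators. Let $r=(r_1,\dots,r_q)$ label an irreducible representation of $\prod_iS_{m_i}\subset S_n$. Let $E_{R,r,\alpha\beta}\in P_R\mathbb C[S_n]$ be the matrix unit which intertwines copy $\beta$ of $r$ in $R$ with copy $\alpha$. These elements span the centralizer of the subgroup [9]. By Fourier inversion on $S_n$, the restricted Schur polynomials of [3] are

$$\chi_{R,r,\alpha\beta}=\frac{h_R}{\prod_i m_i!}\,\mathrm{Tr}\left(E_{R,r,\alpha\beta}\,\mathbf Z\right),\qquad \mathbf Z=Z_1^{\otimes m_1}\otimes\cdots\otimes Z_q^{\otimes m_q}.\tag{2.2}$$

If $B$ commutes with $\prod_iS_{m_i}$, Wick's theorem gives

$$\langle\mathrm{Tr}(A\mathbf Z)\,\mathrm{Tr}(B\mathbf Z)^\dagger\rangle=\prod_im_i!\;\mathrm{Tr}(AB^\dagger).\tag{2.3}$$

The polynomials (2.2) are therefore orthogonal, with squared norm $F_Rh_R/\prod_ih_{r_i}$. For fixed $m_i$ the diagonal matrix units sum to $P_R$. Summing also over the $m_i$, the multinomial theorem gives

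$$\sum_{r,\alpha}\chi_{R,r,\alpha\alpha}=\chi_R(Z_1+\cdots+Z_q).\tag{2.4}$$

### 2.2 Product Rule

The product rule of [4], for $k$ factors, is

$$\prod_{a=1}^k\chi_{R_a,r_a,\alpha_a\beta_a}=\sum_{T,t,\mu,\nu}f^{\mu\nu}_{\alpha\beta}\;\chi_{T,t,\mu\nu}.$$

Here $r_a=(r_{a1},\dots,r_{aq})$ and $t=(t_1,\dots,t_q)$, and the diagram labels of $f$ are suppressed. Put $n_{ai}=|r_{ai}|$, $n_a=|R_a|$, $m_i=|t_i|$ and $n=|T|$. The $n$ tensor slots fall into cells $(a,i)$ of size $n_{ai}$, labeled by an operator and a species.

Let $E_{\alpha\beta}=\prod_aE_{R_a,r_a,\alpha_a\beta_a}$ and $E'_{\mu\nu}=E_{T,t,\mu\nu}$. Pairing the product with $\chi_{T,t,\mu\nu}$ and using (2.3), we find

$$f^{\mu\nu}_{\alpha\beta}=w\,\frac{\mathrm{tr}_T(E_{\alpha\beta}E'_{\nu\mu})}{\prod_{a,i}d_{r_{ai}}},\qquad w=\frac{\prod_ah_{R_a}\prod_ih_{t_i}}{h_T\prod_{a,i}h_{r_{ai}}}.\tag{2.5}$$

This is a rewriting of the formulas of [4, 5]. It vanishes if $g=0$, so we assume $g\geq1$. Dividing each operator by its norm, the extremal correlator is

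$$\Gamma=\kappa\,\Gamma_0,\qquad \kappa=\frac{f^{\mu\nu}_{\alpha\beta}}{g\sqrt w}.\tag{2.6}$$

The factor $\kappa$ does not depend on $N$.

### 2.3 Sum Rules and a Hook Bound

**Result 1.** *For fixed $R_a$ and $T$, the numbers $f^{\mu\mu}_{\alpha\alpha}$ are non-negative, and*

$$\sum_{t,\mu}\frac{f^{\mu\mu}_{\alpha\beta}}{w}=g\,\delta_{\alpha\beta},\qquad\quad\sum_{r,\alpha}f^{\mu\nu}_{\alpha\alpha}=g\,\delta_{\mu\nu}.\tag{2.7}$$

*The second sum runs over all $r_{ai}$, including their sizes. For all labels,*

$$|\Gamma|\le\Gamma_0\,\min(w,1/w)^{1/2}.\tag{2.8}$$

Positivity holds because the trace of a product of two orthogonal projectors is non-negative. The first sum rule follows from $\sum_{t,\mu}E'_{\mu\mu}=P_T$ and $\mathrm{tr}_T(E_{\alpha\beta})=g\,\delta_{\alpha\beta}\prod d_{r_{ai}}$. For the second, apply the ordinary product rule to the matrix $\sum_iZ_i$, and expand both sides with (2.4).

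To bound the remaining coefficients, write $\mathrm{tr}_T(E_{\alpha\beta}E'_{\nu\mu})=\mathrm{tr}_T\big((E'_{\mu\mu}E_{\alpha\alpha})(E_{\alpha\beta}E'_{\nu\mu})\big)$. The Cauchy-Schwarz inequality gives

$$|f^{\mu\nu}_{\alpha\beta}|^2\le f^{\mu\mu}_{\alpha\alpha}\,f^{\nu\nu}_{\beta\beta}.\tag{2.9}$$

By (2.7), each factor on the right is at most $g\min(1,w)$. Together with (2.6), this proves (2.8).

When $T$ is a single row or column, $g=1$ and $f=w$. Then (2.8) is an equality, and it reproduces the three point functions of [4].

## 3. A Sharp Bound on Multi-Point Correlators

Let $\mathcal H_R$ be the span of all restricted Schur polynomials with first label $R$, with any flavor content. We now restore the spacetime dependence, so that a contraction between $x$ and $y$ carries a propagator $G(x,y)>0$.

**Result 2.** *Let $O_a\in\mathcal H_{R_a}$ and $O'_b\in\mathcal H_{T_b}$ have unit norm, where the diagrams are non-empty and $\sum_a|R_a|=\sum_b|T_b|=n$. Then*

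$$\Big|\Big\langle\prod_{a=1}^kO_a(x_a)\prod_{b=1}^lO'_b(y_b)^\dagger\Big\rangle\Big|\le\Big\langle\prod_{a=1}^k\hat\chi_{R_a}(Z_1(x_a))\prod_{b=1}^l\hat\chi_{T_b}(Z_1(y_b))^\dagger\Big\rangle.\tag{3.1}$$

*Suppose that $k+l\ge3$, that $n\neq4$, and that the right side is non-zero. Equality then holds if and only if all the operators are, up to phases, normalized Schur polynomials of one matrix $\sum_iu_iZ_i$.*

To demonstrate the inequality, consider first a single unit operator $O\in\mathcal H_R$ with $|R|=m$. For a word $\mathbf i=(i_1,\dots,i_m)$, put $Z_{\mathbf i}=Z_{i_1}\otimes\cdots\otimes Z_{i_m}$, so that $\sigma Z_{\mathbf i}\sigma^{-1}=Z_{\sigma\mathbf i}$. Averaging over $S_m$, we can write

$$O=\frac1{\sqrt{m!\,\mathrm{Tr}P_R}}\sum_{\mathbf i}\mathrm{Tr}(A_{\mathbf i}Z_{\mathbf i}),\qquad A_{\mathbf i}\in P_R\mathbb C[S_m],\qquad A_{\sigma\mathbf i}=\sigma A_{\mathbf i}\sigma^{-1}.\tag{3.2}$$

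By Wick's theorem, unit norm means $\sum_{\mathbf i}\mathrm{Tr}(A_{\mathbf i}A_{\mathbf i}^\dagger)=\mathrm{Tr}P_R$. Both $\sum A_{\mathbf i}A_{\mathbf i}^\dagger$ and $\sum A_{\mathbf i}^\dagger A_{\mathbf i}$ commute with $S_m$, so Schur's lemma makes both equal to $P_R$.

Now take tensor products. The $O_a$ define a family $A_{\mathbf i}$ and the $O'_b$ a family $B_{\mathbf i}$, indexed by words of length $n$. With $P=\bigotimes_aP_{R_a}$ and $Q=\bigotimes_bP_{T_b}$,

$$\sum_{\mathbf i}A_{\mathbf i}A_{\mathbf i}^\dagger=\sum_{\mathbf i}A_{\mathbf i}^\dagger A_{\mathbf i}=P,\qquad\sum_{\mathbf i}B_{\mathbf i}B_{\mathbf i}^\dagger=\sum_{\mathbf i}B_{\mathbf i}^\dagger B_{\mathbf i}=Q.\tag{3.3}$$

Up to a positive factor that depends only on $N$ and the diagrams, the correlator is $\sum_{\gamma\in S_n}G_\gamma W_\gamma$. Here $G_\gamma>0$ is the product of propagators for the contraction $\gamma$, and

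$$W_\gamma=\sum_{\mathbf i}\mathrm{Tr}(\gamma A_{\mathbf i}\gamma^{-1}B_{\gamma\mathbf i}^\dagger)=\sum_{\mathbf i}\mathrm{Tr}\big[(Q\gamma A_{\mathbf i})(B_{\gamma\mathbf i}\gamma P)^\dagger\big].\tag{3.4}$$

By (3.3), the families $Q\gamma A_{\mathbf i}$ and $B_{\gamma\mathbf i}\gamma P$ both have squared Hilbert-Schmidt norm $\mathrm{Tr}(\gamma P\gamma^{-1}Q)$. Hence

$$|W_\gamma|\le\mathrm{Tr}(\gamma P\gamma^{-1}Q).\tag{3.5}$$

For Schur polynomials of $Z_1$, the only non-zero coefficients are $A_{1\cdots1}=P$ and $B_{1\cdots1}=Q$, and $W_\gamma$ equals the right side of (3.5). This proves (3.1), one contraction at a time. The cases of equality are determined in appendix A. Section 4.2 shows that the exception at $n=4$ does occur.

**The norm of the product rule.** Equation (3.3) needs only covariance under $\prod_aS_{n_a}$. It therefore holds for every unit vector in $\bigotimes_a\mathcal H_{R_a}$, not only for products. Take $l=1$, and regard $f/\sqrt w$ as a matrix with rows $(t,\mu,\nu)$ and columns $(r,\alpha,\beta)$. We conclude that *its largest singular value is exactly the Littlewood-Richardson number $g$.*

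**Arbitrary operators.** Any gauge invariant polynomial in the $Z_i$ decomposes as $O=\sum_RO_R$ with $O_R\in\mathcal H_R$. The half-BPS operator $O^\star=\sum_R\|O_R\|\,\hat\chi_R(Z_1)$ has the same norm. By (3.1) and the triangle inequality, replacing every $O$ by $O^\star$ cannot decrease the absolute value of a correlator.

## 4. Evaluation of the Restricted Littlewood-Richardson Numbers

The automorphism $\sigma\mapsto\mathrm{sgn}(\sigma)\sigma$ transposes every diagram, and it leaves $f$, $g$, $w$ and $\kappa$ unchanged. The statements of this section about rows therefore also hold for columns.

### 4.1 Two trace formulas

Put $\bar f=\sum_{\alpha,\mu}f^{\mu\mu}_{\alpha\alpha}$. Let $P_{\mathbf R}=\prod_aP_{R_a}$, $P_{\mathbf t}=\prod_iP_{t_i}$ and $P_{\mathbf r}=\prod_{a,i}P_{r_{ai}}$, each factor acting on its own slots. Then (2.5) gives

$$\bar f=w\,\frac{\mathrm{tr}_T(P_{\mathbf R}P_{\mathbf r}P_{\mathbf t})}{\prod_{a,i} d_{r_{ai}}}.\tag{4.1}$$

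As in the study of $p$ giant gravitons in [10], we use Schur-Weyl duality for an auxiliary group $U(p)$. On $(\mathbb C^p)^{\otimes n}$ it gives at once

$$\mathrm{Tr}\,(P_TP_{\mathbf R}P_{\mathbf r}\,P_{\mathbf t})=\mathrm{Dim}_pT\;\prod_{a,i}d_{r_{ai}}\;\frac{\bar f}{w}.\tag{4.2}$$

There is a second formula on $(\mathbb C^{kp})^{\otimes n}$, where $\mathbb C^{kp}$ is a sum of $k$ copies of $\mathbb C^p$ and carries an action of $U(p)^k$. Let $\tilde P$ project onto the subspace where the $a$th $U(p)$ acts in representation $r_{ai}$ on the slots of species $i$, and in representation $R_a$ on all slots. Appendix B shows that

$$\mathrm{Tr}\,(\tilde P\,P_TP_{\mathbf t})=\prod_a\mathrm{Dim}_pR_a\;\prod_id_{t_i}\;\bar f.\tag{4.3}$$

These two formulas are versions of the classical relations between symmetric group recoupling coefficients and unitary group coupling coefficients [11].

### 4.2 Some examples

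Take $k=q=2$, and let all diagrams have at most two rows. There are then no multiplicity labels. Identify a diagram $\lambda$ with the spin $(\lambda_1-\lambda_2)/2$. Formula (4.2) becomes the overlap of two ways of coupling four spins, so that

$$f=w\,(2R_1+1)(2R_2+1)(2t_1+1)(2t_2+1)\begin{Bmatrix}r_{11}&r_{12}&R_1\\ r_{21}&r_{22}&R_2\\ t_1&t_2&T\end{Bmatrix}^2.$$

This is exact for any number of fields of each species.

If $R_1$ and $R_2$ are single rows, we may instead use (4.3) with $p=1$. Then $\tilde P$ fixes the magnetic quantum numbers $s_i=(n_{1i}-n_{2i})/2$, and $f$ is a squared Clebsch-Gordan coefficient:

$$f=\langle t_1,s_1;\,t_2,s_2\,|\,T,\,s_1+s_2\rangle^2.\tag{4.4}$$

This gives every term in the product of two giant gravitons of the same kind. The term with the largest spins is the one found in [4].

For example, consider the square of $\mathrm{Tr}Z_1\,\mathrm{Tr}Z_2+\mathrm{Tr}(Z_1Z_2)$, and take $T=(3,1)$. Then $g=1$ and $w=2$, and (4.4) gives $f=1$ for the spins $(t_1,t_2)=(1,0)$ and $(0,1)$. The two values of $\kappa^2$ sum to one. This operator is not half-BPS, yet it saturates (3.1) with $n=4$.

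### 4.3 The large charge limit

Fix $k$, $q$ and $p$. Consider a sequence of labels with $n\to\infty$, in which every diagram has at most $p$ rows. Suppose that the row lengths divided by $n$ converge to vectors $\bar T,\bar R_a,\bar t_i,\bar r_{ai}$ in $\mathbb R^p$. We call this list the *shape* of the sequence. With $H(v)=-\sum_sv_s\log v_s$, define

$$I=\sum_aH(\bar R_a)+\sum_iH(\bar t_i)-H(\bar T)-\sum_{a,i}H(\bar r_{ai}).\tag{4.5}$$

A shape is *additive* if it is the list of spectra in the first row of the table below, for some positive semidefinite $p\times p$ matrices $M_{ai}$. It is of *block type* if it is the list in the second row, for some positive semidefinite $kp\times kp$ matrices $C_i$ with $p\times p$ diagonal blocks $C_i^{aa}$. The total trace is one, and spectra are padded with zeros where necessary.

| | $\bar r_{ai}$ | $\bar R_a$ | $\bar t_i$ | $\bar T$ |
|---|---|---|---|---|
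| additive | $M_{ai}$ | $\sum_iM_{ai}$ | $\sum_aM_{ai}$ | $\sum_{a,i}M_{ai}$ |
| block type | $C_i^{aa}$ | $\sum_iC_i^{aa}$ | $C_i$ | $\sum_iC_i$ |

**Result 3.** *Along every such sequence,*

$$|\Gamma|\le\Gamma_0\exp\Big(-\frac n2|I|+o(n)\Big).\tag{4.6}$$

*A shape admits a sequence for which (4.6) is an equality if and only if it is additive or of block type. In the first case $I\geq0$, and in the second $I\le0$. When $I=0$ the two conditions are equivalent.*

In the proof, $c$ denotes constants depending only on $k,q,p$. A diagram with at most $p$ rows satisfies

$$\prod_s\lambda_s!\le h_\lambda\le\prod_{s=1}^p(\lambda_s+p-1)!,\qquad \mathrm{Dim}_p\lambda\le(\lambda_1+1)^{p(p-1)/2}.\tag{4.7}$$

The numerator and denominator of $w$ involve the same number of boxes. Stirling's formula therefore gives $\log w=-nI+o(n)$, and (4.6) follows from (2.8).

By (4.7), both $g$ and the number of multiplicity labels are at most $n^c$. Together with (2.9), this gives $\max|f|\le\bar f\le n^c\max|f|$, where the maximum is over multiplicity labels. Appendix C deduces two further statements from (4.2) and (4.3).

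- An additive shape admits a sequence with $\bar f/w\ge n^{-c}$. Any sequence with $\bar f/w\ge e^{-o(n)}$ has an additive shape.
- A shape of block type admits a sequence with $\bar f\ge n^{-c}$. Any sequence with $\bar f\ge e^{-o(n)}$ has a shape of block type.

For an additive shape, (2.6) now gives a sequence with $|\kappa|\ge n^{-c}\sqrt w$. Comparison with (4.6) forces $I\ge0$ and equality. For a shape of block type we get $|\kappa|\ge n^{-c}/\sqrt w$, which forces $I\le0$ and equality.

Conversely, suppose that (4.6) is an equality. If $I\ge0$, then $\bar f/w\ge e^{-o(n)}$, so the shape is additive. If $I\le0$, then $\bar f\ge e^{-o(n)}$, so it is of block type. This proves Result 3.

These two classes of shapes dominate the sum rules. Each sum in (2.7) has polynomially many terms, so by the two statements above, all but an exponentially small part of the first comes from a neighborhood of the additive shapes. The same holds for the second sum and shapes of block type.

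Equality in (4.6) cannot hold along every sequence. For example, (4.4) vanishes when $s_1=s_2=0$ and $t_1+t_2+T$ is odd.

## 5. Giant Graviton Interactions

Let $T$ have at most $p$ columns, so that it describes at most $p$ sphere giants. Let $\ell_j$ be its column lengths, and let $\ell_j^0$ be the column lengths of all the $R_a$ taken together. Both lists are decreasing, and are padded with zeros to the same length. These are the momenta of the outgoing and incoming giants.

For any unit operators $O_a\in\mathcal H_{R_a}$ and $O'\in\mathcal H_T$, and at every $N$,

$$|\langle O_1\cdots O_k\,O'^\dagger\rangle|\le(N+1)^{kp(p-1)/2}\exp\Big(-\frac1{4N}\sum_j(\ell_j-\ell_j^0)^2\Big).\tag{5.1}$$

By Result 2 it suffices to bound $\Gamma_0$. Put $\phi(\ell)=\log\big(N!/(N-\ell)!\big)$. If the $j$th column of a diagram has length $\ell$, its contribution to $F$ lies between $e^{\phi(\ell)}$ and $(N+1)^{j-1}e^{\phi(\ell)}$.

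The function $\phi(\ell)+\ell^2/2N$ is concave on $\{0,\dots,N\}$, since its second difference is

$$\log\Big(1-\frac1{N-\ell+1}\Big)+\frac1N\le0,\qquad 1\le \ell\le N-1.$$

When $g\ne0$, the Littlewood-Richardson rule implies that $\ell$ majorizes $\ell^0$. Karamata's inequality then gives

$$\frac{F_T}{\prod_aF_{R_a}}\le(N+1)^{p(p-1)/2}\exp\Big(-\frac1{2N}\sum_j\big(\ell_j^2-(\ell_j^0)^2\big)\Big).$$

Summation by parts shows that $\sum_j\ell_j^0(\ell_j-\ell_j^0)\ge0$. The sum in the exponent is therefore at least $\sum_j(\ell_j-\ell^0_j)^2$. Finally, $g$ is at most the product of the $U(p)$ dimensions of the transposes of $R_2,\dots,R_k$. By (4.7) this is at most $(N+1)^{(k-1)p(p-1)/2}$, which proves (5.1).

Thus any process that changes the momentum of a sphere giant by order $N$ is exponentially suppressed. This extends the conclusion of [2, 4] to any fixed number of giants carrying arbitrary multi-matrix excitations.

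For $n$ of order $N$, along the sequences that attain (4.6), Stirling's formula gives the full exponent:

$$\log|\Gamma|^2=N\sum_j\Big[\varphi\Big(\frac{\ell_j}N\Big)-\varphi\Big(\frac{\ell^0_j}N\Big)\Big]-n|I|+o(N).$$

For sphere giants, $\varphi(x)=-(1-x)\log(1-x)$. For AdS giants, the lengths are row lengths and $\varphi(x)=(1+x)\log(1+x)$.

## 6. Interpretation of the Exponent

For an additive shape, consider the density matrix $\sum_{a,i}|a\rangle\langle a|\otimes M_{ai}\otimes|i\rangle\langle i|$. Then (4.5) is the mutual information between the operator label $a$ and the species label $i$, conditioned on $\mathbb C^p$. It is natural to regard $\mathbb C^p$ as the Chan-Paton space of the $p$ giants. This description identifies all channels that are as strong as the half-BPS one:

*A shape admits a sequence with $|\Gamma|=\Gamma_0\,e^{-o(n)}$ if and only if it is additive with $M_{ai}=K_aL_i$, where the matrices $K_a$ and $L_i$ are positive semidefinite and $[K_a,L_i]=0$ for all $a,i$.*

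By Result 3, such a sequence exists exactly when the shape is additive and $I=0$. Hayden, Jozsa, Petz and Winter [12] characterized the states with vanishing conditional mutual information. For such a state the middle space decomposes as $\bigoplus_j\mathcal K_j\otimes\mathcal L_j$, and the state is $\bigoplus_j\varrho_j\otimes\varrho'_j$. Here $\varrho_j\geq0$ acts on the first space and $\mathcal K_j$, while $\varrho'_j\geq 0$ acts on $\mathcal L_j$ and the third space.

Taking diagonal entries in $a$ and $i$ gives $M_{ai}=\bigoplus_jK_{aj}\otimes L_{ij}$, which has the stated form. Conversely, for commuting $K$ and $L$, the entropy of $KL$ is $-\mathrm{tr}(LK\log K)-\mathrm{tr}(KL\log L)$. The terms of (4.5) then cancel.

For $p=1$, the condition says that all operators contain the species in the same proportions. For $p>1$, neither the $K_a$ nor the $L_i$ need commute among themselves.

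## 7. Discussion

We have shown that multi-matrix correlators are dominated by half-BPS correlators, and that the Littlewood-Richardson number is the norm of its restricted generalization. For a bounded number of giants, we have computed the additional suppression on the two classes of shapes that dominate the sum rules.

For other shapes, Result 3 shows that the decay is strictly faster than (4.6), but we have not found the rate. Results 1 and 2 hold for operators with order $N^2$ fields, whereas Result 3 requires a bounded number of rows or columns. We have not treated loop corrections, or operators that contain both a matrix and its conjugate.

## Appendix A. The Cases of Equality

Schur polynomials of $\sum_iu_iZ_i$ saturate (3.1), by $U(q)$ invariance. We prove the converse, first for $l=1$ and $k\ge2$.

Equality in (3.1) requires equality in (3.5) for every $\gamma$, with a common phase which we absorb into $B$. At $\gamma=1$ this gives $P_TA_{\mathbf i}=B_{\mathbf i}P$. Writing instead $W_1=\sum\mathrm{Tr}[(A_{\mathbf i}P_T)(PB_{\mathbf i})^\dagger]$ gives $A_{\mathbf i}P_T=PB_{\mathbf i}$. From now on we work in the irreducible $S_n$ representation $T$. There $P\neq0$, since $g\ne0$, and

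$$B_{\mathbf i}P=PB_{\mathbf i}=A_{\mathbf i}.\tag{A.1}$$

**Step 1: factorization.** For $x\in\mathrm{End}(\mathbb C^q)^{\otimes n}$, define $\Psi(x)=\sum_{\mathbf i,\mathbf j}x_{\mathbf i\mathbf j}B_{\mathbf i}^\dagger B_{\mathbf j}$. This map preserves adjoints, is $S_n$-covariant, and has $\Psi(1)=1$. Let $\mathfrak B$ be the $*$-algebra generated by its image, and let $z$ be a minimal central projector of $\mathfrak B$.

Call a set $X$ of slots a *cut* for $z$ if

$$z\Psi(xy)=z\Psi(x)\Psi(y)=z\Psi(y)\Psi(x)\tag{A.2}$$

whenever $x$ acts only on $X$ and $y$ acts only on its complement. The complement of a cut is a cut. If $X$ and $Y$ are cuts, then $z\Psi$ splits into commuting factors over the four sets they determine, so $X\cap Y$ is a cut. The minimal non-empty cuts therefore form a set partition $\pi(z)$, and $\pi(\sigma z\sigma^{-1})=\sigma\pi(z)$.

The family $A_{\mathbf i}$ is a tensor product. By (A.1), equation (A.2) therefore holds with $P$ in place of $z$ when $X$ is the set of slots of $O_1$.

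Since $\sum_\sigma\sigma P\sigma^{-1}$ is a non-zero scalar, each $z$ has $z\,\sigma P\sigma^{-1}\ne0$ for some $\sigma$. The projector $\sigma P\sigma^{-1}$ commutes with $\mathfrak B$, so multiplication by it is injective on the simple algebra $z\mathfrak B$. Hence $\sigma X$ is a cut for $z$, and $\pi(z)$ has at least two blocks.

**Step 2: all blocks are single slots.** Suppose that mutually orthogonal projectors $e_\xi$ satisfy $\sigma e_\xi\sigma^{-1}=e_{\sigma\xi}$. The sum over a conjugacy class $\mathcal C$ acts as a scalar. For $\xi'\neq\xi$, it follows that

$$\sum_{\sigma\in\mathcal C,\ \sigma\xi=\xi'}\sigma\,e_\xi=e_{\xi'}\Big(\sum_{\sigma\in\mathcal C}\sigma\Big)e_\xi=0.\tag{A.3}$$

Apply this to $e_\pi=\sum_{z:\,\pi(z)=\pi}z$, where $\pi$ has at least two blocks, not all of size one. There are two cases.

Suppose first that the blocks are not all of size two. Choose blocks $X,Y$, not both of size two, with $|X|\ge2$. Transposing an element of $X$ with an element of $Y$ gives a partition $\pi'\neq\pi$. Any other transposition with the same effect would have to exchange the remainders of $X$ and $Y$, which requires $|X|=|Y|=2$. So (A.3) has a single term, and $e_\pi=0$.

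Suppose next that all blocks have size two. Since $n\ne4$, we may take three of them to be $\{1,2\},\{3,4\},\{5,6\}$. Replace these by $\{2,3\},\{4,5\},\{6,1\}$ to obtain $\pi'$. A three-cycle taking $\pi$ to $\pi'$ moves exactly one element of each of these six pairs, so it is $(135)$ or $(264)$. By (A.3), the element $(135)(246)$ acts as $-1$ on the range of $e_\pi$. It has order three, so again $e_\pi=0$.

Every slot is therefore a cut for every $z$. Thus $\Psi(x_1\otimes\cdots\otimes x_n)=\prod_j\psi_j(x_j)$, where $\psi_j$ is the restriction of $\Psi$ to slot $j$, and the factors commute.

**Step 3: a single species.** For Hermitian $x$, apply (A.3) to the joint eigenprojectors $e_\xi$ of $\psi_1(x),\dots,\psi_n(x)$. If $\xi_i\neq\xi_j$, then $(ij)$ is the only transposition taking $\xi$ to $(ij)\xi$, so $e_\xi=0$. The $\psi_j(x)$ are therefore all equal. They commute with $S_n$, so they are scalars.

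After a unitary change of flavor basis, this means that

$$B_{\mathbf i}^\dagger B_{\mathbf j}=\delta_{\mathbf i\mathbf j}\,\rho_{i_1}\cdots\rho_{i_n}$$

for some numbers $\rho_i\ge0$. A non-zero $B_{\mathbf i}$ is then invertible, which forces all the others to vanish. By covariance, the surviving word is constant and its $B_{\mathbf i}$ is a scalar.

The simple algebra $P\,\mathbb C[\prod_aS_{n_a}]$ acts faithfully in $T$. So (A.1) shows that the only non-zero $A_{\mathbf i}$ has the same word and is a multiple of $P$. This proves the claim for $l=1$.

**General $l$.** By complex conjugation we may assume $k\ge2$. Equality holds contraction by contraction, so it persists when we set $G=1$. The correlator is then the inner product of $\prod_aO_a$ with $\prod_bO'_b$, which is a sum over their components in the spaces $\mathcal H_T$.

By (3.1) with $l=1$, the norm of each component is at most its half-BPS value. Equality therefore requires that, for some $T$, both components be non-zero, of maximal norm, and proportional to the same operator. By the case $l=1$, that operator and the $O_a$ are Schur polynomials of one matrix. Equation (A.1), applied to the $O'_b$, gives the same conclusion for them.

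## Appendix B. The Second Trace Formula

Let $\Lambda$ be the projector on $(\mathbb C^{kp})^{\otimes n}$ that places each slot of operator $a$ in the $a$th copy of $\mathbb C^p$. Then $\tilde P$ is a sum of $\prod_im_i!/\prod_{a,i}n_{ai}!$ conjugates of $\Lambda P_{\mathbf R}P_{\mathbf r}$ under $\prod_iS_{m_i}$, one for each assignment of slots to cells. This group commutes with $P_TP_{\mathbf t}$, so all the conjugates contribute equally to (4.3).

Let $\delta(x)$ be the coefficient of the identity in $x\in\mathbb C[S_n]$. For any permutation $\sigma$,

$$\mathrm{Tr}(\Lambda P_{\mathbf R}\,\sigma)=\delta(P_{\mathbf R}\,\sigma)\prod_ah_{R_a}\mathrm{Dim}_pR_a.$$

Indeed, both sides vanish unless $\sigma=\sigma_1\cdots\sigma_k\in\prod_aS_{n_a}$, and then both equal $\prod_a\mathrm{Dim}_pR_a\,\mathrm{tr}_{R_a}(\sigma_a)$. Using linearity and $\delta(P_Tx)=\mathrm{tr}_T(x)/h_T$, we obtain

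$$\mathrm{Tr}(\tilde PP_TP_{\mathbf t})=\frac{\prod_im_i!}{\prod_{a,i}n_{ai}!}\,\frac{\prod_ah_{R_a}\mathrm{Dim}_pR_a}{h_T}\;\mathrm{tr}_T(P_{\mathbf R}P_{\mathbf r}P_{\mathbf t}).$$

Substituting (4.1), $m_i!=h_{t_i}d_{t_i}$ and $n_{ai}!=h_{r_{ai}}d_{r_{ai}}$ gives (4.3).

## Appendix C. Spectral Estimates

The method here is the spectrum estimation of Keyl and Werner [13], as applied to recoupling coefficients in [14, 15]. The statement about additive shapes is the direct analog of the $6j$ theorems of those papers. We give a version that also covers diagonal blocks.

Divide the slots of $(\mathbb C^D)^{\otimes n}$ into a fixed number of groups, of sizes $m_j$. A *probe* consists of a set $J$ of groups and a subspace $W\subset\mathbb C^D$. Its *outcomes* are Young diagrams $\lambda$, with isotypic projectors $\Pi_\lambda$ for the action of $U(W)$ on the slots of those groups.

Given matrices $C_j\ge0$ of total trace one, the *classical value* of a probe is the spectrum of the compression of $\sum_{j\in J}C_j$ to $W$. The *basic* probes have $J=\{j\}$ and $W=\mathbb C^D$, and their outcomes are denoted $\lambda^{(j)}$. Every probe commutes with $\prod_jS_{m_j}$, and hence with the basic probes.

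Fix two families of mutually commuting probes, both containing the basic ones. A list $L$ of outcomes defines joint projectors $\Pi_L$ and $\Pi'_L$ for the two families. Put

$$\tau(L)=\frac{\mathrm{Tr}(\Pi_L\Pi'_L)}{\prod_jd_{\lambda^{(j)}}}.$$

We prove the following two claims.

1. If $\xi$ is a list of classical values, there are lists with $L/n\to\xi$ and $\tau(L)\ge n^{-c}$.
2. If $L/n\to\xi$ and $\tau(L)\ge e^{-o(n)}$, then $\xi$ is a list of classical values.

**A concentration bound.** Suppose that $\mathrm{tr}\,C_j=m_j/n$, and put $\varrho=\bigotimes_j(nC_j/m_j)^{\otimes m_j}$, omitting empty groups. A probe with classical value $v$ satisfies

$$\mathrm{Tr}(\varrho\,\Pi_\lambda)\le n^c\exp\Big(-\frac n2\|\lambda/n-v\|_1^2\Big).\tag{C.1}$$

To see this, put $m=\sum_{j\in J}m_j$ and $\omega=(n/m)\sum_{j\in J}C_j$. The case $m=0$ is trivial. Expand $\omega^{\otimes m}$ as a mixture of products of the states $nC_j/m_j$. The terms containing each of these exactly $m_j$ times have total weight at least $(m+1)^{-|J|}$. Since $\Pi_\lambda$ is invariant under permutations of these $m$ slots,

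$$\mathrm{Tr}(\varrho\,\Pi_\lambda)\le n^c\,\mathrm{Tr}(\omega^{\otimes m}\Pi_\lambda)=n^c\binom m{|\lambda|}y_0^{\,m-|\lambda|}\,d_\lambda\,\chi_\lambda(y),$$

where $y=nv/m$ and $y_0=1-\sum_sy_s$.

Now $d_\lambda\le|\lambda|!/\prod_s\lambda_s!$ and $\chi_\lambda(y)\le n^c\prod_sy_s^{\lambda_s}$. The right side is therefore at most $n^c$ times a multinomial probability. By the relative entropy bound and Pinsker's inequality, that probability is at most $\exp(-\frac m2\|\lambda/m-y\|_1^2)$. Since $m\le n$, (C.1) follows.

**Proof of claim 1.** Let the $C_j$ realize $\xi$. Choose $m_j=n\,\mathrm{tr}\,C_j+O(1)$, with $m_j=0$ if $C_j=0$, and rescale each $C_j$ to have trace $m_j/n$. Call an outcome good if it has non-zero probability in $\varrho$ and $\|\lambda/n-v\|_1\le n^{-1/4}$. Let $\Pi$ and $\Pi'$ project onto the subspaces where all outcomes in the first and second family, respectively, are good.

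By (C.1), $\mathrm{Tr}\,\varrho(2-\Pi-\Pi')\to0$. Some unit vector is therefore almost fixed by both projectors, so $\|\Pi\Pi'\|\to1$. This product is a sum of $\Pi_L\Pi_L'$ over polynomially many good lists, so one of them has $\|\Pi_L\Pi'_L\|\ge n^{-c}$.

The positive operator $\Pi_L\Pi'_L\Pi_L$ commutes with $\prod_jS_{m_j}$. Its non-zero eigenvalues thus have multiplicity at least $\prod_jd_{\lambda^{(j)}}$. Hence $\tau(L)\ge\|\Pi_L\Pi'_L\|^2$, as required.

**Proof of claim 2.** Take $C_j=U_j\,\mathrm{diag}(\lambda^{(j)}/n)\,U_j^\dagger$, with independent Haar unitaries $U_j$. On the subspace where the basic probes have outcomes $\lambda^{(j)}$, the average of $\varrho$ is the scalar

$$\prod_j\frac{\chi_{\lambda^{(j)}}(\lambda^{(j)}/m_j)}{\mathrm{Dim}_D\lambda^{(j)}}\ \ge\ \frac{n^{-c}}{\prod_jd_{\lambda^{(j)}}}.$$

The inequality follows from $\chi_\lambda(y)\ge\prod_sy_s^{\lambda_s}$, (4.7) and Stirling's formula. For some choice of the $U_j$ we therefore have

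$$\tau(L)\le n^c\,|\mathrm{Tr}(\varrho\,\Pi_L\Pi'_L)|\le n^c\sqrt{\mathrm{Tr}(\varrho\,\Pi_L)\,\mathrm{Tr}(\varrho\,\Pi'_L)}.$$

If $\tau(L)\ge e^{-o(n)}$, then (C.1) shows that all classical values of these $C_j$ converge to $\xi$. A convergent subsequence of the $C_j$ realizes $\xi$.

**The two applications.** For additive shapes, take $D=p$, let the groups be the cells $(a,i)$, and take $W=\mathbb C^p$ throughout. The first family measures $r_{ai},R_a,T$, and the second measures $r_{ai},t_i$. By (4.2), $\tau=\mathrm{Dim}_pT\,\bar f/w$.

For shapes of block type, take $D=kp$ and let the groups be the species. The first family measures $t_i,T$. The second measures $t_i$, together with $r_{ai}$ and $R_a$, for which $W$ is the $a$th copy of $\mathbb C^p$. By (4.3), $\tau=\bar f\prod_a\mathrm{Dim}_pR_a$. In claim 1 the matrix $\sum_iC_i$ has rank at most $p$, so all outcomes of non-zero probability have at most $p$ rows.

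The dimension factors lie between $1$ and $n^c$, so both statements used in section 4.3 follow.
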